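\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The genus of a random chord diagram is locally normal: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{center}\small
Mathematics Subject Classifications: 05A16, 05C80, 57M15, 60C05, 60F05\\
Keywords: chord diagrams, genus, local limit theorem, Poisson approximation
\end{center}

\begin{abstract}
Chmutov and Pittel obtained a Gaussian local limit theorem for the genus
of a uniformly random diagram with $n$ chords by applying contour
integration to the Harer-Zagier formula. We deduce the theorem from the
same formula in about two pages, using no complex analysis and no earlier
limit theorem. The main step is a first moment inequality for a random
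walk. We also show that, in the outer part of the range they state, the
Gaussian formula needs a cubic term in the exponent. With that term it
holds in the whole range, with relative error $O((\ln n)^{-1/5})$.
\end{abstract}

\section{Introduction and main result}

A chord diagram with $n$ chords is a matching of $2n$ labeled points on a
circle. It determines a closed orientable surface: span the circle by a
disc, attach an untwisted band for every chord, and cap each boundary curve
with another disc, called a face. If there are $F$ faces, Euler's formula
gives the genus $G$ of the surface through $F=n+1-2G$. Two crossing chords,
for instance, give one face and a torus, while two disjoint chords give
three faces and a sphere.

Let $c_{n,g}$ of the $(2n-1)!!$ diagrams have genus $g$, and let $G_n$ be the
genus of a uniformly random diagram, so that
\[
p_{n,g}:=\pr(G_n=g)=\frac{c_{n,g}}{(2n-1)!!}.
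\]
Harer and Zagier \cite{HZ} found the generating function of these numbers,
and Linial and Nowik \cite{LN} used it to show that $\ex[G_n]$ is close to
$(n-\ln n)/2$. Chmutov and Pittel \cite{CP} then proved a local limit
theorem for $G_n$. They estimated two moments by singularity analysis, and
analyzed a Cauchy integral over a thin rectangle placed at a saddle point.

Several other routes are available. In \cite{CP2} the same authors treated
gluings of many polygons by means of characters of the symmetric group. For
chord diagrams this gives the local theorem within $O(\sqrt{\ln n})$ of the
mean. Elvey Price, Fang, Louf and Wallner \cite{EFLW} found the asymptotics
of $c_{n,g}$ in all regimes. For $n-2g$ of order $\ln n$, which is our case,
they use the saddle point method. One can also combine singularity analysis
\cite{FS}, uniform in a complex parameter, with Poisson approximation in the
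manner of Hwang \cite{Hw}; each of these two tools rests on a contour integral.

Our purpose is to show that none of this analysis is needed. The
Harer-Zagier formula expresses $p_{n,g}$ as a Poisson weight times the
probability that a certain random walk has not passed the level $n$ after
$n-2g$ steps. One more step changes that probability by only $O(1/\ln n)$.
So it is nearly constant in the range of interest, and the constant is
determined by $\sum_g p_{n,g}=1$. Stirling's formula then gives our main
result, Theorem~\ref{main}: if $\bar g=(n-\ln n)/2+O(1)$, then
\[
p_{n,g}=\frac{1+O((\ln n)^{-1/5})}{\sqrt{2\pi(\ln n)/4}}\,
\exp\left[-\frac{2(g-\bar g)^2}{\ln n}-\frac{4(g-\bar g)^3}{3(\ln n)^2}\right]
\]
uniformly for $|g-\bar g|\le(\ln n)^{7/10}$.

The cubic term calls for a comment. Theorem 3.1 in the arXiv version of
\cite{CP} states the formula without it, with relative error
$O((\ln n)^{-1/5+\alpha})$, for $|g-\bar g|\le(\ln n)^{7/10-\alpha}$ and
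arbitrarily small $\alpha>0$. The argument given there concerns the narrower
range $|g-\bar g|\le(\ln n)^{3/5}$, and \emph{the statement as printed is
false for $\alpha<3/40$}, as we check at the end of the paper. We prove the
purely Gaussian formula, with that same error, for
$|g-\bar g|\le(\ln n)^{3/5+\alpha/3}$. This includes the range treated in
\cite{CP}, and it gives the printed statement for every $\alpha$ for which
it is true.

Some of the ingredients are borrowed. Fixing an unknown constant by summing
the probabilities is the last step of \cite{CP}. Writing cycle counts through
sums of independent variables is a standard device, see Kolchin \cite{Ko};
Angel, Chapuy, Curien and Ray \cite{ACCR} applied it to one-face maps whose
genus is proportional to their size. Our identity \eqref{exact} has a
classical counterpart for cycles of permutations, and weighting a cycle by
its length is familiar from the elementary theory of permutations and
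prime factors. Ford's account \cite{Fo} of that theory obtains the
probability of $k$ cycles up to constant factors for $k=O(\ln n)$, and
asymptotically for $k=o(\ln n)$. What we add is the inequality
\eqref{step}, which makes such an argument asymptotically sharp at the
center of the distribution.

\section{The Harer-Zagier formula and a random walk}

The only fact about chord diagrams that we use is the formula of Harer and
Zagier \cite{HZ} (see also \cite[Section 3.1]{LZ}), which is the starting
point of \cite{CP} as well. With $p_{0,0}=1$, it reads
\begin{equation}\label{HZ}
1+2\sum_{n\ge0}\ \sum_{0\le g\le n/2}p_{n,g}\,x^{n+1}y^{n+1-2g}=e^{yL(x)},
\end{equation}
where
\[
L(x):=\ln\frac{1+x}{1-x}=\sum_{j\text{ odd}}\frac2j\,x^j .
\]
Fix $n\ge2$ and $0\le g\le n/2$, and put $m=n-2g$. Differentiate \eqref{HZ}
in $x$, using $L'(x)=2/(1-x^2)$, and compare the coefficients of
$x^ny^{m+1}$. This gives
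\begin{equation}\label{coef}
(n+1)\,m!\;p_{n,g}=[x^n]\,\frac{L(x)^m}{1-x^2}
=\sum_{\substack{j_1,\dots,j_m\text{ odd}\\ j_1+\dots+j_m\le n}}
\frac2{j_1}\cdots\frac2{j_m}.
\end{equation}
The second equality holds because a sum of $m$ odd numbers automatically has
the parity of $n$.

To read the last sum as a probability, set
\[
\lambda:=\sum_{j\le n,\ j\text{ odd}}\frac2j .
\]
Comparison with $\int dt/t$ shows that $\ln n\le\lambda\le\ln n+2$. Let
$X_1,X_2,\dots$ be independent, with
\[
\pr(X_i=j)=\frac{2}{\lambda j},\qquad 1\le j\le n,\quad j\text{ odd},
\]
and define, for $k\ge0$,
\[
S_k:=X_1+\dots+X_k,\qquad q_k:=\pr(S_k\le n),\qquad
w_k:=e^{-\lambda}\frac{\lambda^k}{k!}.
\]
The sum in \eqref{coef} equals $\lambda^mq_m$. Therefore
\begin{equation}\label{exact}
p_{n,g}=\frac{w_m\,q_m}{\theta},\qquad\text{where}\quad
\theta:=(n+1)e^{-\lambda}\ge e^{-2}.
\end{equation}
For example, $n=3$ gives $\lambda=8/3$, $q_1=1$ and $q_3=(3/4)^3$. Hence
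$p_{3,1}=2/3$ and $p_{3,0}=1/3$, in agreement with $c_{3,1}=10$ and
$c_{3,0}=5$.

\section{Asymptotic behavior of $p_{n,g}$}

We first show that $q_k$ changes slowly: for every $k\ge0$,
\begin{equation}\label{step}
0\le q_k-q_{k+1}\le\frac1\lambda\left(1+\frac{2k}{\lambda}\right).
\end{equation}
The difference $q_k-q_{k+1}$ is the probability of the event
$A=\{S_k\le n<S_{k+1}\}$. On this event $S_{k+1}\ge n+1$, and the event is
symmetric in $X_1,\dots,X_k$. So
\[
(n+1)\pr(A)\le\ex[S_{k+1}\one_A]\le\ex[X_{k+1}]+k\,\ex[X_1\one_A].
\]
If $k\ge1$, condition on $X_2,\dots,X_{k+1}$. The event $A$ says that
$n-X_{k+1}<S_k\le n$, which confines $X_1$ to a set of $X_{k+1}$ consecutive
integers. Each integer $j$ contributes $j\,\pr(X_1=j)\le2/\lambda$ to the
conditional expectation of $X_1\one_A$. Hence
\[
\ex[X_1\one_A]\le\frac2\lambda\,\ex[X_{k+1}].
\]
Since $\ex[X_{k+1}]=(2/\lambda)\lceil n/2\rceil\le(n+1)/\lambda$, the
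inequality \eqref{step} follows.

\medskip
Suppose now that $0\le m\le2\lambda$. Then
\begin{equation}\label{lip}
|q_k-q_m|\le\frac{7\,|k-m|}{\lambda}\qquad\text{for all }k\ge0.
\end{equation}
Indeed, for $k\le3\lambda$ this is obtained by adding up the bounds
\eqref{step}, and for $k>3\lambda$ the right side exceeds $1$.

Sum \eqref{exact} over $g$. As $q_k=0$ for $k>n$, we get the first of the
identities
\[
\sum_{k\equiv n\ (\mathrm{mod}\ 2)}w_kq_k=\theta,\qquad\qquad
\sum_{k\equiv n\ (\mathrm{mod}\ 2)}w_k=\frac{1+(-1)^ne^{-2\lambda}}2 ;
\]
the second is the series for $\cosh\lambda$ or $\sinh\lambda$. Subtract $q_m$
times the second identity from the first, and apply \eqref{lip}:
\[
\left|\theta-\frac{q_m}2\right|
\le e^{-2\lambda}+\frac7\lambda\sum_{k\ge0}w_k\,|k-m|
\le e^{-2\lambda}+\frac{7\bigl(\sqrt\lambda+|m-\lambda|\bigr)}{\lambda}.
\]
The last step uses the Cauchy-Schwarz inequality and the fact that the
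Poisson distribution $\{w_k\}$ has mean and variance $\lambda$. Because
$\theta\ge e^{-2}$, the identity \eqref{exact} becomes
\begin{equation}\label{poisson}
p_{n,g}=2w_m\left[1+O\left(\frac1{\sqrt\lambda}
+\frac{|m-\lambda|}{\lambda}\right)\right],\qquad 0\le m=n-2g\le2\lambda,
\end{equation}
with an absolute implied constant.

\medskip
It remains to expand the Poisson weight. Write $\ell=\ln n$, take any
$\bar g=(n-\ell)/2+O(1)$, and suppose that $d:=g-\bar g$ satisfies
$|d|\le\ell^{7/10}$. Then
\begin{equation}\label{shift}
\lambda=\ell+O(1),\qquad z:=m-\lambda=-2d+O(1)=O(\ell^{7/10}).
\end{equation}
So \eqref{poisson} applies for large $n$, and gives
$p_{n,g}=2w_m\bigl(1+O(\ell^{-3/10})\bigr)$. By Stirling's formula and the
Taylor expansion of the logarithm,
\begin{align*}
\ln w_m&=-\frac12\ln(2\pi m)+z-(\lambda+z)\ln\left(1+\frac z\lambda\right)
+O(\ell^{-1})\\
&=-\frac12\ln(2\pi m)-\frac{z^2}{2\lambda}+\frac{z^3}{6\lambda^2}
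+O\left(\frac{z^4}{\lambda^3}+\ell^{-1}\right)\\
&=-\frac12\ln(2\pi\ell)-\frac{2d^2}{\ell}-\frac{4d^3}{3\ell^2}
+O(\ell^{-1/5}).
\end{align*}
In the last line we used $z^4/\lambda^3=O(\ell^{-1/5})$; by \eqref{shift},
replacing $m,\lambda,z$ with $\ell,\ell,-2d$ costs only $O(\ell^{-3/10})$.

If $|d|\le\ell^{3/5+\alpha/3}$ with $0\le\alpha\le1/5$, the cubic term is
$O(\ell^{-1/5+\alpha})$ and can be absorbed into the error. Finally, for fixed
$a<b$, the sum of the resulting estimates over the $g$ with
$a\le 2d/\sqrt\ell\le b$ is $1+o(1)$ times a Riemann sum, of mesh
$2/\sqrt\ell$, for $(2\pi)^{-1/2}\int_a^be^{-t^2/2}\,dt$. This completes the
proof of the following theorem.

\begin{Theorem}\label{main}
Let $\bar g=(n-\ln n)/2+O(1)$. As $n\to\infty$, uniformly for
$|g-\bar g|\le(\ln n)^{7/10}$,
\begin{equation}\label{cubic}
\frac{c_{n,g}}{(2n-1)!!}=\frac{1+O((\ln n)^{-1/5})}{\sqrt{2\pi(\ln n)/4}}\,
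\exp\left[-\frac{(g-\bar g)^2}{2(\ln n)/4}
-\frac{4(g-\bar g)^3}{3(\ln n)^2}\right].
\end{equation}
In particular, for $0\le\alpha\le1/5$ and uniformly for
$|g-\bar g|\le(\ln n)^{3/5+\alpha/3}$,
\begin{equation}\label{gauss}
\frac{c_{n,g}}{(2n-1)!!}=
\frac{1+O((\ln n)^{-1/5+\alpha})}{\sqrt{2\pi(\ln n)/4}}\,
\exp\left[-\frac{(g-\bar g)^2}{2(\ln n)/4}\right].
\end{equation}
Moreover, $\bigl(G_n-(n-\ln n)/2\bigr)\big/\sqrt{(\ln n)/4}$ converges in
distribution to a standard normal variable.
\end{Theorem}

\noindent{\bf Note.}
The range $|d|\le\ell^{7/10-\alpha}$ printed in \cite{CP} lies inside the
range of \eqref{gauss} exactly when $\alpha\ge3/40$. So the printed statement
holds for $3/40\le\alpha\le1/5$, and a fortiori for larger $\alpha$. For
$0<\alpha<3/40$, choose $g$ in the printed range with
$d\sim-\ell^{7/10-\alpha}$. By \eqref{cubic}, the ratio of $p_{n,g}$ to the
Gaussian main term is
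\[
\bigl(1+O(\ell^{-1/5})\bigr)
\exp\left[\left(\tfrac43+o(1)\right)\ell^{1/10-3\alpha}\right].
\]
This is not $1+O(\ell^{-1/5+\alpha})$, since $1/10-3\alpha>-1/5+\alpha$. For
$\alpha<1/30$ it even tends to infinity. Thus the cubic term cannot be
omitted in that range.

\end{document}
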